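# A short proof of the Cattiaux–Guillin perturbation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattiaux and Guillin proved that a Poincaré inequality passes from $\mu$ to $e^{-F}\mu$ when $\nabla F$ is small in $L^\infty$, and that smallness in $L^2$ suffices when $e^{-F}\mu$ is log-concave. The second statement rests on E. Milman's theorem, and through it on geometric measure theory. We give a direct proof, with smaller constants, using the Lipschitz envelope of the logarithm of a first eigenfunction. The same lemma gives the optimal smallness threshold and a short proof of the spectral gap form of Milman's theorem.

## 1. Introduction

For an absolutely continuous probability measure $\mu$ on $\mathbb R^n$, let $C_P(\mu)$ be the best constant in
$$\operatorname{Var}_\mu(\varphi)\le C_P(\mu)\,\mu(|\nabla\varphi|^2)$$
for smooth bounded $\varphi$ with bounded derivatives. By cutoff and mollification, the inequality extends to locally Lipschitz $\varphi\in L^2(\mu)$.

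Throughout, $C=C_P(\mu)<\infty$, the function $F$ is locally Lipschitz and normalized by $\mu(e^{-F})=1$, and
$$\nu=e^{-F}\mu,\qquad \delta_\infty=\frac C4\operatorname{Lip}(F)^2,\qquad \delta=\frac C4\,\nu(|\nabla F|^2).$$
If $F$ is Lipschitz only on the support of $\mu$, we first extend it to $\mathbb R^n$ with the same Lipschitz constant.

### The known theorem

The central perturbation result of [CG] has two parts. In the authors' words, "if in general one needs to control the uniform norm of $\nabla F$, in the log-concave case it is enough to control its $\mathbb L^2$ norm."

**Theorem** ([CG, Theorems 2.1 and 3.11]). *Let $\varepsilon>0$.*

*(a) If $s=(1+\varepsilon)\delta_\infty<1$, then*
$$C_P(\nu)\le\frac{(1+\varepsilon^{-1})\,C}{1-s}.$$

*(b) If $\nu$ is log-concave and $s=(1+\varepsilon)\delta<1/6$, then*
$$C_P(\nu)\le\frac{64\ln2\,(1+\varepsilon^{-1})\,C}{(1-6s)^2}.$$

Part (a), which sharpens a result of Aida and Shigekawa [AS], is elementary. The difficulty lies in (b). There Cattiaux and Guillin derive a weak Poincaré inequality and invoke [CG2, Theorem 9.2.14], a quantitative variant of E. Milman's theorem [M]. That result combines Ledoux's semigroup bound on perimeters, a variance decay estimate, the concavity of the isoperimetric profile, and Cheeger's inequality. The concavity theorem relies on the existence and regularity theory of isoperimetric minimizers.

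The other routes to (b) that I know, even up to constants, also use substantial machinery. Milman's theorem can be proved by the needle decomposition coming from $L^1$ optimal transport [KL, §3.2]. It also follows from the recent proofs of the Kannan–Lovász–Simonovits conjecture; see [BKL], [BK] and the work of Song and Zhang cited there.

### What is new

**Theorem 1.**

*(a) If $\delta_\infty<1$, then*
$$C_P(\nu)\le \frac{C}{(1-\sqrt{\delta_\infty})^2}.$$

*(b) If $\nu$ is log-concave and $\delta<1/6$, then*
$$C_P(\nu)\le \frac{38\,C}{(1-6\delta)^2}.$$

This implies the Cattiaux–Guillin theorem for every $\varepsilon$. For (a), use $1\le(1+\varepsilon^{-1})(1-t)^2+(1+\varepsilon)t^2$ with $t=\sqrt{\delta_\infty}$. For (b), note that $\delta\le s$ and $38<64\ln2\approx44.4$.

The main contribution is the proof of (b). It replaces the whole chain above by one lemma, proved in Section 3. It uses no isoperimetry, localization, optimal transport or form of Milman's theorem. For (a) I claim no new idea: the proof is that of [CG], shortened by using the triangle inequality.

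The lemma also yields the optimal range of $\delta$.

**Theorem 2.** *If $\nu$ is log-concave and $\delta<1$, then*
$$C_P(\nu)\le\frac{128\pi^2\,C}{(1-\delta)^2}.$$
*The threshold $1$ and the exponent $2$ are optimal.*

A non-explicit bound for $\delta<1$ can also be deduced from Milman's results. The point of Theorem 2 is the explicit estimate and its short proof. The Cheeger and log-Sobolev variants in [CG] are not treated here.

## 2. Standard background

Call a probability measure $\rho$ *regular* if $\rho=e^{-W}\mathbf 1_\Omega\,dx$, where $\Omega$ is a bounded open convex set with smooth boundary and $W$ is smooth and convex near $\overline\Omega$.

**Approximation.** For every log-concave probability density $\nu$ there are regular measures $\rho_k\le(1+o(1))\nu$. To construct them, exhaust the interior of the support by relatively compact smooth convex domains. On each domain, approximate the potential uniformly by a mollification, and normalize.

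It follows that $\|\rho_k-\nu\|_1\to0$, where $\|\cdot\|_1$ is the $L^1$ norm of densities. Passing to the limit for each test function gives
$$C_P(\nu)\le\liminf_k C_P(\rho_k).\tag{1}$$

**The Neumann semigroup.** Let $\rho$ be regular. Let $P_t$ be the semigroup generated by $\Delta-\nabla W\cdot\nabla$ on $\Omega$ with Neumann boundary conditions. We use two textbook facts; see [T] and [W, Chapter 3] for the second.

1. The number $\lambda=1/C_P(\rho)$ is the first nonzero eigenvalue. Thus there is a nonzero $f\in C^\infty(\overline\Omega)$ with $\rho(f)=0$ and $P_tf=e^{-\lambda t}f$. For Lipschitz $g$ and $\varphi$, the spectral theorem gives
$$\rho(\nabla g\cdot\nabla\varphi)=\lim_{t\downarrow0}t^{-1}\rho\big((g-P_tg)\varphi\big).\tag{2}$$

2. For continuous $g$ we have $P_tg(x)=\mathbb E\,g(X^x_t)$, where
$$dX_t^x=\sqrt2\,dB_t-\nabla W(X_t^x)\,dt-N(X_t^x)\,d\ell^x_t,\qquad X_0^x=x.$$
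Here $N$ is the outer normal, and $\ell^x$ increases only when $X^x$ is on $\partial\Omega$.

Drive $X^x$ and $X^y$ by the same Brownian motion, so that the noise cancels in their difference. For $p,q\in\overline\Omega$, convexity gives $(p-q)\cdot(\nabla W(p)-\nabla W(q))\ge0$, and also $(p-q)\cdot N(p)\ge0$ when $p\in\partial\Omega$. Hence $d|X^x_t-X^y_t|^2\le0$, and
$$|X^x_t-X^y_t|\le|x-y|\quad\text{almost surely}.\tag{3}$$
This is the only consequence of convexity used in the lemma.

## 3. The envelope lemma

An eigenfunction may carry most of its energy on a set of tiny measure, where an $L^2$ hypothesis says little. We replace it by a function whose gradient has a prescribed length on a large set.

**Lemma.** *Let $\rho$ be regular, with $\lambda$ and $f$ as above, and let $a>0$. There is an $a$-Lipschitz function $u:\mathbb R^n\to\mathbb R$ such that $|\nabla u|=a$ almost everywhere on $\{f\le0\}$, and*
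$$\int\big(\psi'(u)-\psi(u)\big)\,|\nabla u|^2\,d\rho\le\lambda\int\psi(u)\,d\rho\tag{4}$$
*for every nonnegative $\psi\in C^1(\mathbb R)$.*

These conclusions are unchanged when a constant is added to $u$.

*Proof.* Put
$$g(x)=\max_{y\in\overline\Omega}f(y)\,e^{-a|x-y|},\qquad u=\log g.$$
Since $f$ takes positive values, $g>0$. Also $g\ge f$ on $\overline\Omega$. The function $u$ is $a$-Lipschitz, being the supremum of the functions $\log f(y)-a|\cdot-y|$ over $y$ with $f(y)>0$.

If $f(x)\le0$, a maximizer $y$ differs from $x$. For $z$ on the segment $[x,y]$,
$$u(z)\ge\log f(y)-a|z-y|=u(x)+a|z-x|.$$
So $|\nabla u(x)|=a$ whenever $u$ is differentiable at such an $x$.

For $x,y\in\overline\Omega$, the Lipschitz bound and (3) give
$$g(X_t^x)\ge e^{-a|x-y|}g(X_t^y)\ge e^{-a|x-y|}f(X_t^y).$$
Taking expectations and then maximizing over $y$, we obtain
$$P_tg\ge e^{-\lambda t}g.$$
By (2), it follows that $\rho(\nabla g\cdot\nabla\varphi)\le\lambda\,\rho(g\varphi)$ for every Lipschitz $\varphi\ge0$. The choice $\varphi=\psi(u)e^{-u}$ gives (4). ∎

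That sup-convolution preserves subsolutions is a classical idea from viscosity theory [CIL]. Its interaction with the heat flow under curvature bounds appears in [Ku], [BGL] and [MS]. I have not seen it applied to an eigenfunction to deduce a spectral gap from concentration.

## 4. Proof of Theorem 1

Write $h=e^{-F/2}$, and let $\|\cdot\|$ be the norm of $L^2(\nu)$. We start as in [CG]. If $\varphi$ is bounded and Lipschitz with $\mu(h\varphi)=0$, the Poincaré inequality for $\mu$, applied to $h\varphi$, reads
$$\|\varphi\|\le\sqrt C\,\big\|\nabla\varphi-\tfrac12\varphi\nabla F\big\|.\tag{5}$$
The regularity of $F$ is used only to justify (5).

**Part (a).** Subtracting a constant from a test function $\varphi$, we may assume $\mu(h\varphi)=0$. Then (5) gives $\|\varphi\|\le\sqrt C\,\|\nabla\varphi\|+\sqrt{\delta_\infty}\,\|\varphi\|$. Since $\operatorname{Var}_\nu\varphi\le\|\varphi\|^2$, the claim follows. ∎

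**Part (b).** Let $\rho$ be regular and close enough to $\nu$ that $d:=\delta+\|\rho-\nu\|_1<1/6$. Replacing $f$ by $-f$ if necessary, assume $\rho(f\le0)\ge1/2$. Take $u$ from the lemma with
$$a^2=\frac{1-6d}{12C}.$$
Then $E:=\rho(|\nabla u|^2)$ satisfies $a^2/2\le E\le a^2$.

*Using the hypothesis.* Set $\theta=\sqrt2\,u+c$, with $c$ chosen so that $\mu(h\sin\theta)=0$. This is possible because replacing $c$ by $c+\pi$ reverses the sign of the integral. By Cauchy–Schwarz,
$$\big|\cos\theta\,\nabla\theta-\tfrac12\sin\theta\,\nabla F\big|^2\le|\nabla\theta|^2+\tfrac14|\nabla F|^2.$$
So (5), with $\varphi=\sin\theta$, gives
$$\nu\big(\sin^2\theta-2C|\nabla u|^2\big)\le\delta.$$
The integrand lies in $[-1,1]$, so replacing $\nu$ by $\rho$ costs at most $\|\rho-\nu\|_1$. Therefore
$$m:=\rho(\sin^2\theta)\le d+2CE\le d+2Ca^2=\tfrac16.\tag{6}$$

*Using the lemma.* Take $\psi(u)=(\cos\theta+\sqrt2\sin\theta)^2$. Then $\psi(u)\le2+2\sin^2\theta$, and
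$$\psi'(u)-\psi(u)=3(\cos\theta+\sqrt2\sin\theta)(\cos\theta-\sqrt2\sin\theta)=3-9\sin^2\theta.$$
By (4), (6) and $E\ge a^2/2$,
$$
\begin{aligned}
\tfrac73\lambda\ \ge\ (2+2m)\lambda\ &\ge\ 3E-9a^2m\\
&\ge\ 3E(1-6Ca^2)-9a^2d\\
&\ge\ \tfrac32a^2(1-6Ca^2-6d)\ =\ \frac{(1-6d)^2}{16C}.
\end{aligned}
$$
Thus $C_P(\rho)=1/\lambda\le\frac{112}{3}\,C/(1-6d)^2$. Let $\rho\to\nu$ and use (1). Since $112/3<38$, the proof is complete. ∎

**Remark.** Theorem 3.13 of [CG] follows as well. There $\mu\propto e^{-V}dx$ with $V\in C^1$, $F\in C^2$, and $\nu$ is log-concave. The hypothesis is $s:=C\,\nu(G_+)<1/3$, where
$$G=\Delta F-\nabla V\cdot\nabla F-\tfrac12|\nabla F|^2.$$
For a smooth compactly supported cutoff $0\le\chi\le1$, integration by parts gives
$$\tfrac12\|\chi\nabla F-2\nabla\chi\|^2=\nu(\chi^2G)+2\|\nabla\chi\|^2.$$
Let $\chi\to1$ with $\nabla\chi\to0$ uniformly. Fatou's lemma gives $2\delta\le s$. Hence $C_P(\nu)\le38\,C/(1-3s)^2$, which is their bound with $38$ in place of $64\ln2$.

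## 5. The optimal range and Milman's theorem

This section is not needed for Theorem 1. Identifying measures with their densities, put
$$S(\mu)=\sup_{\operatorname{Lip}(w)\le1}\operatorname{Var}_\mu w\le C_P(\mu),\qquad \mathcal A(\mu,\nu)=\int\sqrt{\mu(x)\nu(x)}\,dx.$$

**Proposition.** *For any probability density $\mu$ with $S(\mu)<\infty$ and any log-concave probability density $\nu$ with $\mathcal A(\mu,\nu)>0$,*
$$C_P(\nu)\le\frac{128\pi^2\,S(\mu)}{\mathcal A(\mu,\nu)^4}.$$

*Proof.* We have $|\mathcal A(\mu,\rho)-\mathcal A(\mu,\nu)|\le\|\rho-\nu\|_1^{1/2}$. By (1), it therefore suffices to treat a regular $\rho$ in place of $\nu$.

Apply the lemma with $a=\sqrt\lambda$ to $f$ and to $-f$. Call the resulting functions $u_+$ and $u_-$, normalized by $\mu(u_\pm)=0$. Set
$$r^2=2\lambda S(\mu),\qquad \Theta=r^2+u_+^2+u_-^2.$$
Then $\mu(\Theta)\le2r^2$.

Use (4) with $\psi(t)=\int_{-\infty}^t(r^2+v^2)^{-1}dv$, which lies between $0$ and $\pi/r$. This gives
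$$\lambda\int_{\{\pm f\le0\}}\frac{d\rho}{r^2+u_\pm^2}\le\rho\big(\psi'(u_\pm)|\nabla u_\pm|^2\big)\le2\lambda\,\rho(\psi(u_\pm))\le\frac{2\pi\lambda}{r}.$$
The two sets $\{\pm f\le0\}$ cover $\Omega$, so $\rho(1/\Theta)\le4\pi/r$. By Cauchy–Schwarz, as in Hardy's proof of Carlson's inequality,
$$\mathcal A(\mu,\rho)^2\le\mu(\Theta)\,\rho(1/\Theta)\le8\pi r.$$
Squaring gives the claim. ∎

**Proof of Theorem 2.** As in [GLWY], apply the Poincaré inequality for $\mu$ to $h=e^{-F/2}$:
$$1-\mathcal A(\mu,\nu)^2=\operatorname{Var}_\mu h\le\delta.$$
The proposition now gives the bound.

For optimality, take $\mu=\frac12e^{-|x|}dx$ on $\mathbb R$, for which $C=4$. Let $F=-t|x|+\text{const}$ with $0<t<1$. Then $\nu$ is log-concave and $\delta=\delta_\infty=t^2$. By scaling,
$$C_P(\nu)=\frac{C}{(1-t)^2}\ge\frac{C}{(1-\delta)^2}.$$
So $C_P(\nu)/C$ is unbounded on the class $\delta\le1$, and the exponent $2$ cannot be lowered. The same example gives equality in Theorem 1(a). ∎

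Finally, the spectral gap form of Milman's theorem is an immediate consequence of the lemma.

**Corollary** (E. Milman [M], up to the constant). *Every log-concave probability density $\nu$ satisfies $C_P(\nu)\le20\,S(\nu)$.*

*Proof.* Let $\rho$ be regular, with $\rho(f\le0)\ge1/2$. Take $a^2=4\lambda$, normalize $\rho(u)=0$, and put $\psi(t)=(1+t)^2$. Then (4) gives
$$2\lambda-4\lambda\,\rho(u^2)\le\rho\big((1-u^2)|\nabla u|^2\big)\le\lambda\big(1+\rho(u^2)\big).$$
Hence $1/5\le\rho(u^2)\le4\lambda S(\rho)$. The approximations of Section 2 satisfy $S(\rho_k)\le(1+o(1))S(\nu)$, so (1) finishes the proof. ∎
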